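\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Ter}[equation]{Terminology}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cone}{cone}
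\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\kos}{kos}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\KInj}{KInj}
\DeclareMathOperator{\Loct}{Loc_\otimes}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D_b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A short route to the geometry of permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20; 18G80, 20J06}
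\keywords{Permutation modules, Mackey functors, Brauer quotients, stratification, tensor-triangular geometry}

\begin{document}

\begin{abstract}
Balmer and Gallauer stratified the derived category of permutation modules of a finite group and determined its spectrum. We give a short proof of their theorem. The main new step is an induction on cohomological Mackey functors, which shows directly that the category is generated by the images of the right adjoints of the Brauer quotients. One application of the Mackey formula then separates the points of the spectrum, and stratification follows formally. We also recover the topology, by reduction to elementary abelian sections and comparison with twisted cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Preamble}

Throughout, $G$ is a finite group and $k$ is a field whose characteristic is a prime~$p$.

\subsection*{Topic}
Write $\perm(G)$ for the category of $p$-permutation modules, that is, of direct summands of modules $k(X)$ with $X$ a finite $G$-set. Its bounded homotopy category
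\[
\cK(G)=\mathrm{K_b}(\perm(G))
\]
is tensor triangulated (`tt'). It generates a localizing subcategory $\cT(G)$ of the homotopy category $\rK(\Mod kG)$, called the \emph{derived category of permutation modules}.

\subsection*{Main goals}
The theorem of Balmer and Gallauer~\cite{BG25} has four parts.
\begin{enumerate}
\item[(A)] The points of $\Spc\cK(G)$ are the conjugacy classes of pairs formed by a $p$-subgroup and a homogeneous prime in the cohomology of its Weyl group.
\item[(B)] The localizing ideals of $\cT(G)$ correspond to the subsets of $\Spc\cK(G)$.
\item[(C)] The space $\Spc\cK(G)$ is the colimit of the spaces $\Spc\cK(E)$ over the elementary abelian $p$-sections $E$ of~$G$.
\item[(D)] For $E$ elementary abelian, $\Spc\cK(E)$ is an explicit open subspace of the homogeneous spectrum of twisted cohomology, and is a Dirac scheme.
\end{enumerate}
The precise statements are Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:D}. We prove all four, for every $G$ and~$k$, without using any result of~\cite{BG25}. As there, we take as known the corresponding theorems on ordinary representations, due to Quillen, Benson--Carlson--Rickard and Benson--Iyengar--Krause. We do not reprove the description of twisted cohomology by generators and relations, which (A)--(D) do not require.

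\subsection*{Landscape}
The theorem has since been extended to noetherian coefficients by G\'omez~\cite{Gom25} and Dubey--G\'omez~\cite{DG25}. Miller~\cite{Mil25} and G\'omez--Miller~\cite{GM26} carried~(D) beyond elementary abelian groups, and the latter found a short argument for the finite generation of twisted cohomology. The formal part of~(B) is now covered by general descent theorems~\cite{BCHS23,BHSZ24,Gom25}. To apply those, one must first show that the images of certain right adjoints generate the category. To our knowledge, all later work relies on Part~I of~\cite{BG25} for this input, for conservativity and for~(A).

\subsection*{The challenge}
Three separate arguments carry that Part~I. Conservativity of modular fixed-points is proved by lifting idempotents through a nilpotent ideal and cancelling summands in unbounded complexes~\cite[\S6]{BG25}. The points are told apart with a coequalizer coming from separable descent, together with the theorem that $\Db(kG)$ is a localization of~$\cK(G)$~\cite[\S\S4,\,7]{BG25}. For stratification, the image of the unit under a right adjoint is built cell by cell, compared with Koszul objects, and fed into an induction on the order of~$G$~\cite[\S9]{BG25}.

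\subsection*{New methods}
The right adjoints in question have a one-line formula if we regard $\cT(G)$ as the derived category of cohomological Mackey functors. A Mackey functor maps canonically to objects in their images, and this map is a quasi-isomorphism at the smallest subgroups where the functor is non-zero. Induction then gives generation (Theorem~\ref{thm:gen}). This replaces the first and third arguments above, with no reduction to $p$-groups. The second is replaced by one use of the Mackey formula (Lemma~\ref{lem:transfer}) and a direct lifting of cohomology classes (Lemma~\ref{lem:lift}).

The simplification therefore lies mainly in Part~I. In Part~II we shorten the known arguments, but the ideas are those of~\cite{BG25} and~\cite{GM26}. Further attributions accompany the proofs.

\begin{Ter}
A \emph{big} tt-category is a rigidly-compactly generated one, and a \emph{geometric} functor is a coproduct-preserving tt-functor between such. The localizing tensor ideal generated by a class $\cS$ is $\Loct(\cS)$. The notation $H\le_GK$ means that $K$ contains a conjugate of~$H$, and $W_H=N_G(H)/H$ is the Weyl group.
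\end{Ter}

\part{Generation and stratification}

\section{Introduction to Part I}

For a finite group $W$, put $V_W=\Spc\Db(kW)\cong\Spech\rH^\bullet(W,k)$. For a $p$-subgroup $H\le G$, the Brauer quotient $\Psi^H$ and the passage $\Upsilon$ to complexes of injectives, both recalled below, compose to a geometric functor
\[
F^H\colon\ \cT(G)\xrightarrow{\ \Psi^H\ }\cT(W_H)\xrightarrow{\ \Upsilon\ }\KInj(kW_H).
\]
On compact objects it is a tt-functor $\cK(G)\to\Db(kW_H)$. We denote the induced map on spectra by
\[
\varphi_H\colon V_{W_H}\to\Spc\cK(G),\qquad\gp\mapsto\cP(H,\gp).
\]
The following results are Theorems~2.10, 2.1 and~2.11 of~\cite{BG25}.

\begin{Thm}\label{thm:A}
The primes of $\cK(G)$ are exactly the $\cP(H,\gp)$. Two of them, $\cP(H,\gp)$ and $\cP(H',\gp')$, coincide if and only if $(H',\gp')=(H^g,\gp^g)$ for some $g\in G$. In particular $\Spc\cK(G)$ is noetherian.
\end{Thm}

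\begin{Thm}\label{thm:B}
The functors $F^H$ are jointly conservative, and $\cT(G)$ is stratified: Support defines an inclusion-preserving bijection from the localizing tensor ideals of $\cT(G)$ to the subsets of $\Spc\cK(G)$.
\end{Thm}

\section{Recollections}

\begin{Rec}[Supports]\label{rec:supp}
A geometric functor $F$ has a coproduct-preserving right adjoint $F_*$, with $F_*(F(t)\otimes y)\cong t\otimes F_*(y)$; see~\cite{BDS16}.

Let $\cT$ be a big tt-category with $\Spc\cT^c$ noetherian. Every closed subset is then the support of a compact object~\cite{Bal05}. Let $Z$ be a difference of two specialization-closed subsets, for example a point or a closed subset. It has an associated idempotent $g(Z)\in\cT$, which vanishes only for $Z=\varnothing$, and one has
\[
g(Z)\otimes g(Z')\cong g(Z\cap Z'),\qquad F(g(Z))\cong g\big(\Spc(F)^{-1}(Z)\big)
\]
for $F$ geometric. The support of $t\in\cT$ is $\Supp(t)=\{\cP\mid g(\cP)\otimes t\ne0\}$. For compact $x$ it equals $\supp(x)$, and $x\otimes g(\supp x)\cong x$. See~\cite{BF11,BHS23}. Since $\Supp g(\cP)=\{\cP\}$, the category $\cT$ is stratified precisely when
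\begin{equation}\label{eq:strat}
t\in\Loct(\cS)\quad\Longleftrightarrow\quad\Supp(t)\subseteq\textstyle\bigcup_{s\in\cS}\Supp(s)
\end{equation}
for all objects $t$ and all classes of objects~$\cS$.
\end{Rec}

\begin{Rec}[Complexes of injectives]\label{rec:KInj}
Let $W$ be a finite group and $ik$ an injective resolution of the trivial module. The homotopy category $\KInj(kW)$ of injective modules is a big tt-category with unit $ik$ and compact part $\Db(kW)$. The tensor functor $\Upsilon=-\otimes ik\colon\rK(\Mod kW)\to\KInj(kW)$ is left adjoint to the inclusion. On $\cK(W)$ it is the evident functor to $\Db(kW)$. See~\cite{Kra05,BK08}.

The homeomorphism $V_W\cong\Spech\rH^\bullet(W,k)$ of~\cite{BCR97} takes $\supp(\cone\zeta)$ to $\{\gp\mid\zeta\in\gp\}$, for every homogeneous class~$\zeta$. The category $\KInj(kW)$ satisfies~\eqref{eq:strat}. This is \cite[Theorem~10.1]{BIK11}; see~\cite[\S7]{BHS23} for the comparison of supports.
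\end{Rec}

\begin{Rec}[Brauer quotients]\label{rec:Brauer}
For a $p$-subgroup $H$ and a $kG$-module $P$, consider the $kW_H$-module
\[
\Psi^H(P)=P^H\Big/\sum_{K\lneq H}\Tr_K^H(P^K).
\]
If $P=k(X)$, the $H$-orbit sums form a basis of $P^H$, and the transfers span the same subspace as the sums of the orbits with more than one element. Thus $\Psi^H(k(X))\cong k(X^H)$. This formula yields the standard properties of $\Psi^H$ on summands of permutation modules~\cite{Bro85}. It preserves coproducts and tensor products, and it commutes with conjugation and with restriction to subgroups containing~$H$. If $H$ is normal, then $\Psi^H\circ\Infl\cong\mathrm{Id}$, and $\Psi^{K/H}\circ\Psi^H\cong\Psi^K$ for $p$-subgroups $K\ge H$. Applied termwise, $\Psi^H$ is a geometric functor $\cT(G)\to\cT(W_H)$, called \emph{modular fixed-points} in~\cite{BG25}.
\end{Rec}

\begin{Rec}[Mackey functors]\label{rec:Mack}
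Let $\Mack(G)$ be the abelian category of $k$-linear functors $\perm(G)^{\mathrm{op}}\to\Mod k$. These are the cohomological Mackey functors~\cite{Yos83}; we omit the adjective. The functor $X\mapsto\Hom_{kG}(-,X)$ identifies $\cT(G)$ with the homotopy category of K-projective complexes in $\Mack(G)$. Hence
\[
\cT(G)\simeq\rD(\Mack(G)),
\]
and this is a big tt-category with compact part $\cK(G)$; see~\cite[\S\S3,\,5]{BG23b}.

We write $M(H)$ for $M(k(G/H))$. Right multiplication on $G/H$ makes it a $kW_H$-module. Every object of $\perm(G)$ is a summand of a sum of modules $k(G/H)$ with $H$ a $p$-subgroup. So a Mackey functor that vanishes at all $p$-subgroups is zero.
\end{Rec}

\section{Generation via modular fixed-points}

We identify $\cT(G)$ with $\rD(\Mack(G))$ and use cohomological grading in this section.

\begin{Lem}\label{lem:adjoint}
The right adjoint $F^H_*$ sends $I\in\KInj(kW_H)$ to the complex of Mackey functors
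\[
P\longmapsto\Hom_{kW_H}(\Psi^H(P),I).
\]
The value of this complex at $H$ is $I$, and its value at $K$ is zero unless $H\le_GK$.
\end{Lem}

\begin{proof}
For $X\in\cT(G)$ we have natural isomorphisms
\begin{align*}
\Hom(F^HX,I)&\cong\Hom_{\rK(\Mod kW_H)}(\Psi^HX,I)\\
&\cong\Hom_{\rK(\Mack(G))}\big(\Hom_{kG}(-,X),\,\Hom_{kW_H}(\Psi^H(-),I)\big).
\end{align*}
The first is the adjunction for~$\Upsilon$. The second is Yoneda's lemma in each degree, as $\Psi^H$ preserves coproducts. Since $\Hom_{kG}(-,X)$ is K-projective, the last group can be computed in $\rD(\Mack(G))$. The values follow from $\Psi^H(k(G/K))=k((G/K)^H)$.
\end{proof}

\begin{Thm}[Generation]\label{thm:gen}
The objects $F^H_*(I)$, for $H$ a $p$-subgroup and $I\in\KInj(kW_H)$, generate $\cT(G)$ as a localizing subcategory.
\end{Thm}

\begin{proof}
Let $\cL$ be the localizing subcategory they generate. We prove by descending induction on $m$ that $\cL$ contains every Mackey functor $M$ which vanishes at all $p$-subgroups of order less than~$m$. For $m>|G|$ such an $M$ is zero. For $m=1$ the claim covers the representable functors, and these generate~$\cT(G)$.

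Let $M$ be as stated and let $H$ be a $p$-subgroup of order~$m$. An element $v\in P^H$ defines a morphism $\hat v\colon k(G/H)\to P$ by $gH\mapsto gv$. Consider the pairing
\[
M(P)\otimes P^H\to M(H),\qquad\mu\otimes v\mapsto M(\hat v)(\mu),
\]
which is natural in $P$ and $W_H$-equivariant in~$v$. If $v$ is a transfer from $K\lneq H$, then $\hat v$ factors through $k(G/K)$, so $M(\hat v)$ factors through $M(K)=0$. The pairing therefore gives a morphism of Mackey functors
\[
\theta_H\colon M\to\Hom_{kW_H}(\Psi^H(-),M(H)).
\]
It is an isomorphism at $H$, because $\Psi^H(k(G/H))$ is free on the class of $v=eH$, for which $\hat v$ is the identity.

Choose an injective resolution $M(H)\to I_H$ over $kW_H$. Letting $H$ run through representatives of the conjugacy classes of $p$-subgroups of order $m$, we obtain
\[
\theta\colon M\to\textstyle\bigoplus_HF^H_*(I_H).
\]
By Lemma~\ref{lem:adjoint}, both sides vanish at the $p$-subgroups of order less than $m$, and at a representative $H$ the map $\theta$ is the resolution $M(H)\to I_H$. So the cohomology functors of $C=\cone(\theta)$ vanish at all $p$-subgroups of order at most~$m$. By induction they belong to~$\cL$. As $C$ is zero in degrees below $-1$, each truncation $\tau^{\le n}C$ belongs to $\cL$, and so does their homotopy colimit~$C$. Hence $M\in\cL$.
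\end{proof}

\begin{Rem}
Inducing and inflating a fixed-point functor from the Weyl group of a minimal subgroup is how Th\'evenaz and Webb~\cite{TW90} construct simple Mackey functors. The proof above is a derived form of that idea. The next corollary is the usual descent argument; compare~\cite[Theorem~1.1]{Gom25} and~\cite{BCHS23,BHSZ24}.
\end{Rem}

\begin{Cor}\label{cor:descent}
Let $t\in\cT(G)$ and $\cS\subseteq\cT(G)$. Then $t\in\Loct(\cS)$ if and only if $F^Ht\in\Loct(F^H\cS)$ for all $p$-subgroups~$H$. In particular, the $F^H$ are jointly conservative.
\end{Cor}

\begin{proof}
Necessity is clear. Conversely, the objects $y$ with $F^H_*(y\otimes I)\in\Loct(\cS)$ for all $I$ form a localizing ideal of $\KInj(kW_H)$. It contains $F^H\cS$ by the projection formula, hence it contains~$F^Ht$. Thus $t\otimes F^H_*(I)\in\Loct(\cS)$ for all $H$ and~$I$. By Theorem~\ref{thm:gen}, also $t=t\otimes\unit\in\Loct(\cS)$. For conservativity take $\cS=\varnothing$.
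\end{proof}

\section{Koszul objects and the spectrum as a set}

To separate points we need compact objects. We use the Koszul complexes of~\cite[\S3]{BG25}, and we grade them homologically.

\begin{Cons}\label{cons:kos}
For a finite $G$-set $X$, let $\kos(X)$ be the complex with $\Lambda^n(k(X))$ in degree $n$, whose differential is contraction with the augmentation $k(X)\to k$. Over a Sylow $p$-subgroup, each term is a sum of modules induced from one-dimensional ones. These one-dimensional modules are trivial in characteristic~$p$. The terms are therefore $p$-permutation modules, and $\kos(X)\in\cK(G)$. If a subgroup $K$ fixes some $x\in X$, then $x\wedge-$ is a contraction of $\Res_K\kos(X)$.

For a $p$-subgroup $H$, we set
\[
z_G(H)=\kos(X_H),\qquad X_H=\coprod_{K\,:\,H\not\le_GK}G/K.
\]
Note that a subgroup $K$ has a fixed point in $X_H$ if and only if $H\not\le_GK$.
\end{Cons}

\begin{Lem}\label{lem:z}
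Let $K$ be a $p$-subgroup. If $H\not\le_GK$ then $F^Kz_G(H)=0$. If $H\le_GK$ then $\unit$ is a summand of $F^Kz_G(H)$. Consequently $\cP(K,\gq)\in\supp z_G(H)$ if and only if $H\le_GK$.
\end{Lem}

\begin{proof}
In the first case $z_G(H)$ is contractible over $K$, so the bounded complex $\Psi^Kz_G(H)$ is acyclic. In the second, this complex has $k$ in degree zero and $k((X_H)^K)=0$ in degree one.
\end{proof}

The next argument is the easy part of the method of~\cite{BG23a}.

\begin{Lem}\label{lem:lift}
For every finite group $W$ and $\zeta\in\rH^m(W,k)$, there exists $y\in\cK(W)$ with $\Upsilon y\cong\cone(\zeta)$.
\end{Lem}

\begin{proof}
Removing the term $k$ from the acyclic complex $\kos(W)$ leaves a bounded resolution $v\to k$ with $v\in\cK(W)$ and $v_0=kW$. The resolution $v^{\otimes n}\to k$ is projective in degrees less than $n$, since each summand there has $v_0$ as a tensor factor. For $n=m+2$, the class $\zeta$ is thus represented by a chain map $v^{\otimes n}\to k[m]$. Let $y$ be its cone.
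\end{proof}

\begin{Lem}\label{lem:transfer}
Let $H$ be a $p$-subgroup with normalizer $N$, and let $y\in\cK(W_H)$. Then the object $x=\Ind_N^G(z_N(H)\otimes\Infl y)$ satisfies $\supp(F^Hx)=\supp(\Upsilon y)$.
\end{Lem}

\begin{proof}
Put $w=z_N(H)\otimes\Infl y$. Separating the trivial coset from the others gives $\Res_Nx=w\oplus w'$. By the Mackey formula, $\Res_Hw'$ is a sum of complexes induced from conjugates of $\Res_{H^g\cap N}w$, for elements $g\notin N$. For such $g$, the group $H^g\cap N$ does not contain $H$, so $z_N(H)$ is contractible over it, and hence so is~$w$. Thus $\Res_Hw'$ is contractible and $\Psi^Hw'$ is acyclic. It follows that
\[
F^Hx\cong F^Hw\cong F^Hz_N(H)\otimes\Upsilon y .
\]
The first factor has $\unit$ as a summand by Lemma~\ref{lem:z}.
\end{proof}

For $y=\unit$, this $x$ is the object called $\mathrm{zul}_G(H)$ in~\cite[\S7]{BG25}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
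Conjugation by an element of $G$ is isomorphic to the identity of $\cK(G)$, so $\cP(H,\gp)=\cP(H^g,\gp^g)$. It remains to show that
\[
\varphi\colon\textstyle\coprod_HV_{W_H}\to\Spc\cK(G)
\]
is bijective, where $H$ runs through representatives of the conjugacy classes of $p$-subgroups. The target is then a continuous image of a noetherian space, so it is noetherian.

Suppose $\cP(H,\gp)=\cP(H',\gp')$. By Lemma~\ref{lem:z}, each of $H$ and $H'$ is subconjugate to the other, so $H=H'$. By Lemmas~\ref{lem:lift} and~\ref{lem:transfer}, for each homogeneous $\zeta\in\rH^\bullet(W_H,k)$ there is $x\in\cK(G)$ with $\varphi_H^{-1}(\supp x)=\supp(\cone\zeta)$. So $\gp$ and $\gp'$ contain the same classes $\zeta$, and $\gp=\gp'$.

As $\varphi$ is a spectral map, its image is closed in the constructible topology. That topology has as a basis the sets $\supp(x)\smallsetminus\supp(y)$, for $x,y\in\cK(G)$. Suppose that such a set misses the image. Then $\supp(F^Hx)\subseteq\supp(F^Hy)$ for all $H$, so $x\in\Loct(y)$ by Recollection~\ref{rec:KInj} and Corollary~\ref{cor:descent}. Being compact, $x$ lies in the thick ideal generated by $y$~\cite[Lemma~2.2]{Nee92}, and the set is empty. The image is therefore dense as well as closed, and $\varphi$ is surjective.
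\end{proof}

\section{Stratification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Conservativity is part of Corollary~\ref{cor:descent}. Let $\cP=\cP(H,\gp)$. By Theorem~\ref{thm:A} and Recollection~\ref{rec:supp}, we have $F^Hg(\cP)\cong g(\gp)$, and $F^Kg(\cP)=0$ for $K$ not conjugate to~$H$. By conservativity, $g(\cP)\otimes t=0$ if and only if $g(\gp)\otimes F^Ht=0$. In other words,
\[
\Supp(t)=\textstyle\coprod_H\varphi_H(\Supp F^Ht)
\]
for all $t\in\cT(G)$. The right-hand condition of~\eqref{eq:strat} thus holds for $(t,\cS)$ if and only if it holds for all the pairs $(F^Ht,F^H\cS)$. The same is true of the left-hand condition, by Corollary~\ref{cor:descent}. So \eqref{eq:strat} passes from the categories $\KInj(kW_H)$ to~$\cT(G)$.
\end{proof}

\begin{Rem}
A stratified category with noetherian spectrum has all its smashing ideals generated by compact objects~\cite[Theorem~9.11]{BHS23}. So the Telescope Conjecture for $\cT(G)$ follows, as in~\cite{BG25}.
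\end{Rem}

\part{The topology of the spectrum}

\section{Introduction to Part II}

The results of this part are Theorems~10.1, 10.5 and~10.6 of~\cite{BG25}, where all the definitions originate.

\subsection*{Elementary abelian sections}
The category $\cE_p(G)$ has as objects the pairs $(L,H)$ of $p$-subgroups with $H\trianglelefteq L$ and $L/H$ elementary abelian. A morphism $(L,H)\to(L',H')$ is an element $g\in G$ with $H'\le H^g\le L^g\le L'$. It induces a tt-functor $\cK(L'/H')\to\cK(L/H)$, namely $\Psi^{H^g/H'}$ followed by restriction and conjugation. By Recollection~\ref{rec:Brauer}, the spaces $\Spc\cK(L/H)$ form a diagram on $\cE_p(G)$, and the maps
\[
\varphi_{L,H}=\Spc(\Psi^H\circ\Res_L)\colon\Spc\cK(L/H)\to\Spc\cK(G)
\]
are compatible with it.

\begin{Thm}\label{thm:C}
The maps $\varphi_{L,H}$ induce a homeomorphism
\[
\colim_{(L,H)\in\cE_p(G)}\Spc\cK(L/H)\xrightarrow{\ \sim\ }\Spc\cK(G).
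\]
\end{Thm}

\subsection*{Twisted cohomology}
Let $E$ be an elementary abelian $p$-group and $\cN$ its set of subgroups of index~$p$. Put $d=1$ if $p=2$ and $d=2$ otherwise. For $N\in\cN$, choose a generator $\sigma$ of $E/N$ and let $u_N$ be the complex
\[
k(E/N)\to k\quad(p=2),\qquad\qquad k(E/N)\xrightarrow{\sigma-1}k(E/N)\to k\quad(p\text{ odd}).
\]
Here $k$ is in degree zero and the last map is the augmentation. The inclusion of $k$ is a morphism $a_N\colon\unit\to u_N$. The norm element in degree $d$ defines a quasi-isomorphism $b_N\colon\unit\to u_N[-d]$. For a \emph{twist} $q\in\bbN^\cN$ write $u^q=\bigotimes_Nu_N^{\otimes q_N}$. The \emph{twisted cohomology} of $E$ is the $(\bbZ\times\bbN^\cN)$-graded ring
\[
R=\bigoplus_{s\in\bbZ,\ q\in\bbN^\cN}\Hom_{\cK(E)}(\unit,u^q[s]).
\]
For a prime $\cP$ of $\cK(E)$, let $\comp(\cP)$ be the ideal of $R$ generated by the homogeneous elements $f$ with $\cone(f)\notin\cP$.

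\begin{Thm}\label{thm:D}
The map $\comp$ is a homeomorphism from $\Spc\cK(E)$ onto the open subspace
\[
\Omega=\{\gq\in\Spech R\mid\text{no $N\in\cN$ has both $a_N\in\gq$ and $b_N\in\gq$}\}.
\]
Moreover, $\Spc\cK(E)$ is a Dirac scheme in the sense of~\cite{HP23} for the sheaf of $\bbZ$-graded rings associated with $U\mapsto\End^\bullet_{\cK(E)|_U}(\unit)$.
\end{Thm}

Here $\cK(E)|_U$ is the idempotent completion of the quotient of $\cK(E)$ by the objects supported outside~$U$. The last assertion means that the ringed space is locally the homogeneous spectrum of a graded-commutative ring, with its usual sheaf.

\section{The colimit theorem}

The objects of Lemma~\ref{lem:transfer} also show that the maps $\varphi_{L,H}$ are closed.

\begin{Prop}\label{prop:closed}
For $(L,H)\in\cE_p(G)$ and $y\in\cK(L/H)$ we have
\[
\varphi_{L,H}(\supp y)=\supp\Ind_L^G(z_L(H)\otimes\Infl y).
\]
In particular $\varphi_{L,H}$ is a closed map.
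\end{Prop}

\begin{proof}
Write $\varphi_{L,H}=\rho\circ\psi$ with $\psi=\Spc(\Psi^H)$ and $\rho=\Spc(\Res_L)$, and put $w=z_L(H)\otimes\Infl y$. By Theorem~\ref{thm:A} and the relation $\Psi^{K/H}\Psi^H\cong\Psi^K$, the image of $\psi$ consists of the primes $\cP(K,\gq)$ of $\cK(L)$ with $K\ge H$. This set is $\supp z_L(H)$ by Lemma~\ref{lem:z}. As $\Psi^H\Infl y\cong y$, we get $\psi(\supp y)=\supp w$.

Since $w$ is a summand of $\Res_L\Ind_L^Gw$, we have $\rho(\supp w)\subseteq\supp\Ind_L^Gw$. Conversely, if $\cP\notin\rho(\supp w)$, then $g(\rho^{-1}\cP)\otimes g(\supp w)=0$. Hence
\[
g(\cP)\otimes\Ind_L^Gw\cong\Ind_L^G\big(g(\rho^{-1}\cP)\otimes w\big)=0,
\]
and $\cP\notin\supp\Ind_L^Gw$.
\end{proof}

As in~\cite[\S11]{BG25}, the rest is Quillen's theorem~\cite{Qui71}, in the form given in~\cite[\S4]{Bal16}: For a finite group $W$, the map $\colim_BV_B\to V_W$ is bijective, where the colimit is over the elementary abelian $p$-subgroups $B\le W$, with their inclusions and conjugations.

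\begin{proof}[Proof of Theorem~\ref{thm:C}]
Call the map~$\beta$. It is continuous, and it is closed by Proposition~\ref{prop:closed}, since $\cE_p(G)$ is finite. The elementary abelian subgroups of $W_K$ are the groups $B=L/K$ with $(L,K)\in\cE_p(G)$. Their inclusions and conjugations come from morphisms of $\cE_p(G)$. So the maps $\Spc(\Upsilon)\colon V_B\to\Spc\cK(B)$ induce the first arrow in
\[
\coprod_K\ \colim_{B\le W_K}V_B\xrightarrow{\ \alpha\ }\colim_{(L,H)}\Spc\cK(L/H)\xrightarrow{\ \beta\ }\Spc\cK(G),
\]
where $K$ runs through representatives of the conjugacy classes of $p$-subgroups. The composite $\beta\alpha$ is bijective, by Quillen's theorem and Theorem~\ref{thm:A}.

By Theorem~\ref{thm:A} for $L/H$, every point of $\Spc\cK(L/H)$ comes from some $V_{L/K}$ along the morphism $1\colon(L,K)\to(L,H)$, where $H\le K\le L$. Conjugating $(L,K)$, we may take $K$ to be a representative. So $\alpha$ is surjective, and $\beta$ is bijective.
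\end{proof}

\section{Twisted cohomology}

From now on $E$ is elementary abelian. For $H\le N\in\cN$, let $\zeta_N\in\rH^d(E/H,k)$ be the class of the exact sequence obtained by augmenting $u_N$ with the norm element. It is inflated from a polynomial generator of the cohomology of $E/N\cong C_p$. For fixed $H$, the classes $\zeta_N$ generate $\rH^\bullet(E/H,k)$ modulo nilpotents.

\begin{Lem}\label{lem:u}
Each $u_N$ is invertible, the symmetry of $u_N\otimes u_N$ is the identity, and $\cone(a_N)\otimes\cone(b_N)=0$.
\end{Lem}

\begin{proof}
If $H\not\le N$, then $\Psi^Hk(E/N)=0$, so $F^H(a_N)$ is invertible and $F^H(b_N)=0$. If $H\le N$, then $\Psi^H$ does not change $u_N$, so $F^H(b_N)$ is invertible. In either case $F^Hu_N$ is a shift of the unit, and $F^H$ kills one of the two cones. Conservativity now shows that the evaluation $u_N^\vee\otimes u_N\to\unit$ is invertible and that the product of the cones is zero. The symmetry is then a scalar in $\End(\unit)=k$, and this scalar is $1$ because $F^Eu_N=\unit$.
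\end{proof}

It follows that the tensor product makes $R$ a ring, commutative up to the sign given by the shifts. The $a_N$ and $b_N$ are central, so $R$ is an algebra over the polynomial ring
\[
A=k[\,a_N,b_N\mid N\in\cN\,],
\]
which we grade in the same way as~$R$. Trivialize $F^Hu_N$ by $b_N$ if $H\le N$ and by $a_N$ otherwise. Then $F^H$ gives a ring homomorphism $\chi_H\colon R\to\rH^\bullet(E/H,k)$ with
\begin{equation}\label{eq:chi}
(\chi_H(a_N),\chi_H(b_N))=\begin{cases}(\zeta_N,1)&\text{if }H\le N,\\(1,0)&\text{if }H\not\le N.\end{cases}
\end{equation}
For homogeneous $f\in R$, the object $F^H\cone(f)$ is a shift of $\cone\chi_H(f)$. Hence
\begin{equation}\label{eq:comp}
\cone(f)\notin\cP(H,\gp)\quad\Longleftrightarrow\quad\chi_H(f)\in\gp.
\end{equation}
By Theorem~\ref{thm:A}, every $\comp(\cP)$ is therefore a homogeneous prime, and the preimage under $\comp$ of the zero locus of $f$ is $\supp(\cone f)$. So $\comp$ is continuous. It lands in $\Omega$ by Lemma~\ref{lem:u}.

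\begin{Prop}\label{prop:inj}
The composite $c\colon\Spc\cK(E)\to\Spech R\to\Spech A$ is injective.
\end{Prop}

\begin{proof}
Let $\gq=c(\cP(H,\gp))$. By \eqref{eq:chi} and~\eqref{eq:comp}, $H$ is the intersection of those $N$ with $b_N\notin\gq$. Let $h$ be a form of degree $r$ in variables indexed by the $N\ge H$. Then $f=h(a_N/b_N)\cdot\prod_{N\ge H}b_N^r$ is a homogeneous element of $A$, and $\chi_H(f)=h(\zeta_N)$. So $\gq$ tells us which of the classes $h(\zeta_N)$ lie in $\gp$, and this determines~$\gp$.
\end{proof}

The next statement is a special case of the criterion of G\'omez and Miller~\cite[Theorem~C]{GM26}, who also argue by induction on the number of twists. We include a proof.

\begin{Prop}\label{prop:finite}
For every $x\in\cK(E)$, the $A$-module
\[
M(x)=\textstyle\bigoplus_{s,q}\Hom_{\cK(E)}(\unit,u^q\otimes x[s])
\]
is finitely generated.
\end{Prop}

\begin{proof}
Number the elements of $\cN$ from $1$ to~$n$. Let $M_j(x)$ be the part of $M(x)$ with $q_i=0$ for all $i>j$. We show by induction on $j$ that it is finitely generated over $A_j=k[a_1,b_1,\dots,a_j,b_j]$, for all~$x$. The space $M_0(x)$ is the homology of $x^E$, so it is finite-dimensional.

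Let $j\ge1$ and $y=\cone(a_j)\otimes x$. By Lemma~\ref{lem:u}, $b_j\otimes y$ is an isomorphism. So $M_{j-1}(y)$ generates $M_j(y)$ over $k[b_j]$, and $M_j(y)$ is a noetherian $A_j$-module. The triangle $x\to u_j\otimes x\to y$ gives an exact sequence
\[
M_j(x)\xrightarrow{\ a_j\ }M_j(u_j\otimes x)\longrightarrow M_j(y),
\]
whose middle term is the part of $M_j(x)$ with $q_j\ge1$. Thus $M_j(x)/a_jM_j(x)$ is an extension of $M_{j-1}(x)$ by a submodule of $M_j(y)$, and is finitely generated. Homogeneous lifts of its generators generate $M_j(x)$, by induction on~$q_j$.
\end{proof}

\section{The elementary abelian case}

\begin{Rec}\label{rec:local}
We need two general facts about a rigid tt-category~$\cK$.

(a) Let $s\colon\unit\to w$ be a morphism to an invertible object whose symmetry is the identity. The quotient of $\cK$ by the thick ideal generated by $\cone(s)$ has as spectrum the complement of $\supp(\cone s)$. Its morphism groups are $\colim_n\Hom_\cK(x,w^{\otimes n}\otimes y)$, with transition maps given by~$s$. See~\cite[Theorem~3.6]{Bal10}.

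(b) Suppose that $\End^\bullet_\cK(\unit)$ is noetherian and that every $\Hom^\bullet_\cK(x,y)$ is finitely generated over it. Then the ordinary comparison map $\Spc\cK\to\Spech\End_\cK^\bullet(\unit)$, defined in the same way as $\comp$, is surjective~\cite[Theorem~7.3]{Bal10} and closed~\cite[Proposition~2.7]{Lau23}.
\end{Rec}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For each $N$ choose $e_N\in\{a_N,b_N\}$, and put $s=\prod_Ne_N$. The principal opens $D(s)\subseteq\Spech R$, for all such choices, cover~$\Omega$. Fix one choice, and let $U=\comp^{-1}(D(s))$. This is the complement of $\supp(\cone s)$.

Let $R_s$, $A_s$ and $M(x)_s$ denote the parts of twist zero in $R[s^{-1}]$, $A[s^{-1}]$ and $M(x)[s^{-1}]$. The twists of the central units $e_N$ form a basis of $\bbZ^\cN$. So $R[s^{-1}]$ is the Laurent extension $R_s[e_N^{\pm1}\mid N\in\cN]$, and likewise for $A$ and~$M(x)$. Hence $D(s)\cong\Spech R_s$, the ring $A_s$ is polynomial, and $M(x)_s$ is finitely generated over $A_s$ by Proposition~\ref{prop:finite}. By Recollection~\ref{rec:local}\,(a),
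\[
\End^\bullet_{\cK(E)|_U}(\unit)=R_s\qquad\text{and}\qquad\Hom^\bullet_{\cK(E)|_U}(x,y)=M(x^\vee\otimes y)_s
\]
for $x,y\in\cK(E)$. Thus $\cK(E)|_U$ satisfies the hypotheses of Recollection~\ref{rec:local}\,(b).

Its comparison map is $\comp\colon U\to D(s)$, because $f/s^n$ and $f$ are invertible at the same points of~$U$. This map is therefore surjective and closed. It is injective by Proposition~\ref{prop:inj}, so it is a homeomorphism. As the $D(s)$ cover $\Omega$, the first assertion follows.

Finally, let $f\in R_s$ be homogeneous of even degree. By Recollection~\ref{rec:local}\,(a) again, the graded endomorphism ring of the unit over the principal open $D(f)\subseteq U$ is $R_s[f^{-1}]$. These opens form a basis of $U$, so the sheaf restricts on $U$ to the structure sheaf of $\Spech R_s$.
\end{proof}

\begin{Rem}
The chart $U(H)$ of~\cite{BG25} is the one with $e_N=b_N$ exactly for $N\ge H$. Allowing all choices spares us from matching these charts with~$\Omega$. We also did not need to know that the unit generates $\cK(E)|_U$.
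\end{Rem}

The topology can be read off in the polynomial ring $A$, without a presentation of~$R$.

\begin{Cor}\label{cor:poly}
The map $c\colon\Spc\cK(E)\to\Spech A$ is a homeomorphism onto its image. The prime $c(\cP(H,\gp))$ is generated by the homogeneous polynomials that land in $\gp$ under the substitution~\eqref{eq:chi}.
\end{Cor}

\begin{proof}
Since $R_s$ is finite over $A_s$, the map $\Spech R_s\to\Spech A_s$ is closed. So $c$ is a closed map into the union of the open subsets $\Spech A_s$. Now use Proposition~\ref{prop:inj} and~\eqref{eq:comp}.
\end{proof}

\begin{Exa}
Let $\mathscr M=\cP(E,0)$. A homogeneous polynomial lies outside $c(\mathscr M)$ if and only if it is a non-zero multiple of a monomial in the~$a_N$. So $\cP(1,\gp)$ specializes to $\mathscr M$ if and only if $\gp$ contains none of the~$\zeta_N$. For the Klein four-group, this condition selects all points of $\mathbb P^1_k$ other than the three $\mathbb F_2$-rational ones, in agreement with~\cite[\S16]{BG25}.
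\end{Exa}

\end{document}
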